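# Prime Polar Curves without the Carrousel or the Swing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an analytic germ $f:(\mathbb C^{n+1},\mathbf 0)\to(\mathbb C,0)$ whose relative polar curve is irreducible and meets $V(f)$ with prime multiplicity. Massey proved that this leaves only three possibilities for the degree $n$ homology of the Milnor fiber, and he described the monodromy in each. We give an elementary proof of his full statement. Lê's carrousel is replaced by a rigid rotation of sectors, and the swing of Lê and Perron by one Mayer–Vietoris sequence.

## §0. Introduction

In [M2, Theorem 2.3], Massey deduces his theorem on prime polar curves from three results: Lê's attaching theorem [Lê1], Lê's carrousel ([Lê2], [Lê3], [T1]), and the swing ([L-P], [M1]). The last two follow the Cerf diagram as it moves. The carrousel is a flow tangent to that curve, and lifting it across the critical locus takes stratification theory; see [GLN]. The swing slides the endpoints of vanishing paths along the curve; see [L-M]. Bounds of the kind given by the swing can also be obtained from perverse sheaves [MPT]. We know of no other proof of the theorem itself.

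Here we prove the theorem, as Theorem 2.1, without quoting any of the three results and without following the Cerf diagram. Two observations make this possible. First, to find the relative monodromy it is enough to follow the walls that *separate* the critical values. These walls can be rotated rigidly, and they never meet a critical point. Second, a cycle of the Milnor fiber that bounds over a disk of non-zero values of $f$ already bounds in the Milnor fiber, so no path needs to be swung. Every vector field that we lift is lifted through a smooth submersion.

The rotation is the first, weighted homogeneous, approximation to Lê's carrousel. Separating the polar vanishing cycles of a nearby hyperplane section from the others is also an established idea; see [Si], [T2] and [L-M]. Our two propositions are forms of Theorems 1.6 and 1.3 of [M2], and the closing cyclotomic argument is Massey's. Our contribution is the direct proof of the two propositions.

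## §1. Two Slices

Let $f$ be analytic on a neighborhood $\mathcal U$ of $\mathbf 0\in\mathbb C^{n+1}$, with $f(\mathbf 0)=0$ and with $\mathbf 0$ in the critical locus $\Sigma f$. We shrink $\mathcal U$ so that $\Sigma f\subseteq V(f)$. Homology has integer coefficients.

The coordinate $z_0$ is assumed to be *prepolar*. This means that $V(f)$ has an analytic stratification satisfying Thom's $a_f$ condition, whose strata are transverse to $V(z_0)$ in a punctured neighborhood of $\mathbf 0$. The *polar curve* $\Gamma=\Gamma^1_{f,z_0}$ is the cycle formed by those components of $V(\partial f/\partial z_1,\dots,\partial f/\partial z_n)$ that are not contained in $\Sigma f$. Put
$$f_0:=f|_{V(z_0)},\qquad \tau:=(\Gamma\cdot V(f))_{\mathbf 0},\qquad m:=(\Gamma\cdot V(z_0))_{\mathbf 0}.$$
Along $\Gamma$ we have $df=(\partial f/\partial z_0)\,dz_0$, and $\partial f/\partial z_0$ vanishes at $\mathbf 0$. So, if $\Gamma$ is non-empty, comparing orders of vanishing gives Teissier's inequality
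$$1\le m<\tau.\tag{$\dagger$}$$

**In this section, $n\ge1$, the curve $\Gamma$ has one irreducible component, and $\gcd(m,\tau)=1$.**

### The set-up

The multiplicity of the component divides both $m$ and $\tau$, so $\Gamma$ is reduced. After rescaling $z_0$, we may parameterize $\Gamma$ injectively so that
$$f=t^\tau,\qquad z_0=t^m(1+O(t)).$$
Shrinking $\mathcal U$, we may assume that, for $t\ne0$:

(a) $z_0\ne0$, $dz_0/dt\ne0$, and $|\arg(z_0/t^m)|<\pi/\tau$;

(b) the matrix $Q=(\partial^2f/\partial z_i\partial z_j)_{1\le i,j\le n}$ is invertible.

To see (b), note that $\Gamma$ is reduced, so for small $t\ne0$ the differential of $(\partial f/\partial z_1,\dots,\partial f/\partial z_n)$ has the tangent line of $\Gamma$ as its kernel. By (a), this line is transverse to $\ker dz_0$.

Thus each point of $\Gamma-\{\mathbf 0\}$ is a non-degenerate critical point of $f$ on the level set of $z_0$, with Hessian $Q$. It is also a non-degenerate critical point of $z_0$ on the level set of $f$, with Hessian $-Q/(\partial f/\partial z_0)$.

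The map $\Theta:=(z_0,f)$ is injective on $\Gamma$. Indeed, if $t_1\neq t_2$ have the same $\tau$-th power, then the arguments of $t_1^m$ and $t_2^m$ differ by at least $2\pi/\tau$, and (a) applies.

Let $\mathbb D_r\subset\mathbb C$ and $B_r\subset\mathbb C^n$ be the closed disk and ball of radius $r$ about the origin. For $0<\eta\ll\delta\ll\epsilon\ll1$, set
$$X:=(\mathbb D_\delta\times B_\epsilon)\cap f^{-1}(\mathbb D_\eta),\qquad F:=X\cap f^{-1}(\eta),\qquad F_0:=F\cap V(z_0).$$
Then $\Gamma\cap X$ is given by $|t|^\tau\le\eta$, and it lies in the interior of $\mathbb D_\delta\times B_\epsilon$. Moreover:

(c) at points of $X-(V(f)\cup\Gamma)$, both $\Theta$ and its restriction to $\mathbb D_\delta\times\partial B_\epsilon$ are submersions.

Only the restriction needs an argument. Since $z_0$ is prepolar and $\epsilon$ is small, the sphere $\{0\}\times\partial B_\epsilon$ is transverse in $\mathbb C^{n+1}$ to all strata of $V(f)$. By $a_f$, a limit of tangent spaces to level sets of $f$ contains the tangent space of the stratum at the limit point. By compactness, $\{u\}\times\partial B_\epsilon$ is therefore transverse to $f^{-1}(v)$ for all small $u$ and small $v\ne0$. This is (c).

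By Ehresmann's theorem, $f:X-V(f)\to\mathbb D_\eta-\{0\}$ is a locally trivial fibration. So is $\Theta|_X$ over the complement of $\Theta(\Gamma)\cup(\mathbb D_\delta\times\{0\})$. The first fibration is the standard model of the Milnor fibration used in [Lê1], [M1] and [M2]. Thus $F$ and $F_0$ are the Milnor fibers of $f$ and $f_0$. We write $T$ for the monodromy on homology.

### Classical facts

We use the following textbook results.

**(L)** (Lefschetz; [La, §5], [AGV, Chapters 1–2].) Let $g$ be holomorphic on a complex $n$-manifold with boundary. Let $A\subset\mathbb C$ be a closed topological disk over which $g$ is proper and restricts to a submersion on the boundary. Suppose that $g^{-1}(A)$ contains exactly $k$ critical points, all non-degenerate, with distinct values in the interior of $A$. Then, for $c\in\partial A$, the group $H_i(g^{-1}(A),g^{-1}(c))$ is $\mathbb Z^k$ if $i=n$, and is zero otherwise.

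**(M)** (Milnor; [Mi, 5.1, 5.9, 7.1, 7.2].) For a non-zero germ $g:(\mathbb C^k,\mathbf 0)\to(\mathbb C,0)$, the Milnor tube $B_\epsilon\cap g^{-1}(\mathbb D_\eta)$ is contractible. The Milnor fiber has the homotopy type of a finite complex of dimension at most $k-1$. If $\mathbf 0$ is an isolated critical point, the reduced homology of the fiber in degree $k-1$ is non-zero.

Prepolarity rules out $f_0\equiv0$. Hence $H_n(F_0)=0$, and $\widetilde H_{n-1}(F_0)$ is free Abelian.

### The slice $f=\eta$

**Proposition 1.1.** *We have $H_i(F,F_0)=0$ for $i\ne n$. The group $H_n(F,F_0)$ has a basis $e,Te,\dots,T^{\tau-1}e$ with $T^\tau e=\sigma e$, where $\sigma=\pm1$. In particular, $T$ has characteristic polynomial $\lambda^\tau-\sigma$ on this group.*

*Proof.* The $\tau$ radii on which $u^\tau\in(-\infty,0]$ form a star. It cuts $\mathbb D_\delta$ into closed sectors $S_j$, $j\in\mathbb Z/\tau$, where $S_j$ is centered on the argument $2\pi j/\tau$. Put
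$$F^j:=F\cap z_0^{-1}(S_j),\qquad E:=X\cap\{|f|=\eta\},\qquad W:=E\cap\{z_0^\tau/f^m\in(-\infty,0]\}.$$
The wall $W$ is compact, and by (a) it misses $\Gamma$. The set $F\cap W$ is the part of $F$ over the star. So $F\cap W$ and each $F^j\cap W$ deformation retract onto $F_0$. By excision, the inclusions give an isomorphism
$$\bigoplus_j H_*(F^j,F_0)\ \cong\ H_*(F,F_0).$$

The critical points of $z_0|_F$ are the points $t=\eta^{1/\tau}e^{2\pi ik/\tau}$ of $\Gamma$. By (a), the $k$-th one lies over the interior of $S_{km}$. As $\gcd(m,\tau)=1$, there is exactly one over each sector. By (L), each summand above is $\mathbb Z$, concentrated in degree $n$.

The rotation
$$R_\theta(u,v)=(e^{im\theta/\tau}u,\ e^{i\theta}v)$$
of $\mathbb D_\delta\times\partial\mathbb D_\eta$ preserves $|u|$ and $u^\tau/v^m$. By (c), its generator lifts through $\Theta$ to a smooth vector field on $E-\Gamma$ that is tangent to the boundary faces. Choose a neighborhood of $\Gamma\cap E$ whose closure misses $W$ and $\partial E$. On this neighborhood, lift only the rotation of $v$, through the submersion $f$. Glue the two fields by a partition of unity.

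The resulting flow $h_\theta$ on $E$ satisfies $f\circ h_\theta=e^{i\theta}f$, so $h_{2\pi}$ induces $T$. The flow preserves $W$ and covers $R_\theta$ there. In particular, $h_{2\pi}(F_0)=F_0$.

For $x\in F^j$, consider the path $u(\theta):=e^{-im\theta/\tau}z_0(h_\theta x)$. If $x\in W$, it is constant. If $x\notin W$, it never meets the star, because
$$u(\theta)^\tau=\eta^m\,(z_0^\tau/f^m)(h_\theta x)$$
and $h_\theta x\notin W$. In both cases $u(2\pi)\in S_j$, which says that $h_{2\pi}x\in F^{j+m}$. The same argument applies to the reverse flow, so $h_{2\pi}(F^j)=F^{j+m}$.

Thus $T$ permutes the $\tau$ infinite cyclic summands in a single cycle. Take $e$ to be a generator of one of them. ∎

### The slice $z_0=a$

**Proposition 1.2.** *The group $\widetilde H_{n-1}(F_0)$ has a direct summand $K\cong\mathbb Z^m$ which maps to zero in $\widetilde H_{n-1}(F)$.*

*Proof.* Choose $a>0$ smaller than the minimum of $|z_0|$ on the circle $\Gamma\cap\{|f|=\eta\}$. Put
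$$Y:=X\cap\{z_0=a\},\qquad G:=Y\cap F.$$
The map $z_0|_F$ is a trivial fibration over $[0,a]$. It therefore suffices to prove the statement with $G$ in place of $F_0$.

Over $\mathbb D_a$, the function $z_0$ is a submersion on $X$ and, by (c), on its boundary faces and their intersection. So $Y$ is diffeomorphic to the Milnor tube $X\cap V(z_0)$ of $f_0$, and is contractible.

The critical points of $f|_Y$ with non-zero value are the points of $\Gamma\cap Y$. By Rouché's theorem and (a), there are $m$ of them. They are non-degenerate by (b). Their values lie in the interior of $\mathbb D_\eta$, and are distinct because $\Theta$ is injective on $\Gamma$.

Cut $\mathbb D_\eta$ along a smooth arc $J$, from $\eta$ to another boundary point, into two closed disks $A$ and $A'$. Choose $J$ so that these $m$ values are interior to $A$, while $0$ is interior to $A'$. We use subscripts for preimages under $f$. Since $J$ contains no critical value, $Y_J$ deformation retracts onto $G$. Since $Y$ is contractible, the Mayer–Vietoris sequence gives
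$$\widetilde H_*(G)\ \cong\ \widetilde H_*(Y_A)\oplus\widetilde H_*(Y_{A'}).$$
So $\widetilde H_*(G)\to\widetilde H_*(Y_A)$ is a split surjection in every degree. Its kernel $K$ in degree $n-1$ is a direct summand. The exact sequence of the pair $(Y_A,G)$, together with (L), gives
$$K\cong H_n(Y_A,G)\cong\mathbb Z^m.$$

By definition, $K$ maps to zero in the homology of $Y_A$, and hence in that of the larger space $X_A$. But $A$ is a disk that avoids $0$, so the Milnor fibration is trivial over $A$, and $F\hookrightarrow X_A$ is a homotopy equivalence. Therefore $K$ maps to zero in $\widetilde H_{n-1}(F)$. ∎

## §2. Prime Polar Curves

We keep the notation of §1, with $\mathbf 0\in\Sigma f$ and $z_0$ prepolar, but we now allow $n=0$. Following [M2], an irreducible $\Gamma$ is called *unitary* if $m=1$.

The *suspension* of $f$ is $f+w^2$, where $w$ is a new variable. For the last sentence of the theorem only, we need the Sebastiani–Thom theorem for arbitrary critical loci [Sa]. It says that the reduced homology of the Milnor fiber of $f+w^2$ in degree $k+1$ is isomorphic to $\widetilde H_k(F)$, with monodromy $-T$.

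**Theorem 2.1** (Massey). *Assume that $\Gamma$ has one irreducible component and that $\tau=\mathfrak p$ is prime. Then exactly one of the following holds.*

*Case 0: $\widetilde H_n(F)=0$, the rank of $\widetilde H_{n-1}(F_0)$ is at least $\mathfrak p$, and $\dim_{\mathbf 0}\Sigma f\ge1$.*

*Case 1: $\widetilde H_n(F)\cong\mathbb Z$, and $T$ acts on it as* a) *$+1$ or* b) *$-1$.*

*Case 2: $\mathfrak p$ is odd, $\widetilde H_n(F)\cong\mathbb Z^{\mathfrak p-1}$, the group $\widetilde H_{n-1}(F)$ is free Abelian, and $\Gamma$ is unitary. The characteristic polynomial of $T$ on $\widetilde H_n(F)$ is* a) *$(\lambda^{\mathfrak p}-1)/(\lambda-1)$ or* b) *$(\lambda^{\mathfrak p}+1)/(\lambda+1)$.*

*In Case 1 with $\mathfrak p=2$, it is again true that $\widetilde H_{n-1}(F)$ is free Abelian and $\Gamma$ is unitary.*

*Suspension, with the same $z_0$, preserves the case and exchanges* a) *with* b).

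*Proof.* If $n=0$, then $m=1$ and $F$ consists of $\mathfrak p$ cyclically permuted points. This is Case 2a, or Case 1b when $\mathfrak p=2$, and $\widetilde H_{-1}(F)=0$.

Let $n\ge1$. By $(\dagger)$, $\gcd(m,\mathfrak p)=1$, so §1 applies. We have a $T$-equivariant exact sequence
$$0\to\widetilde H_n(F)\to H_n(F,F_0)\xrightarrow{\ \partial\ }\widetilde H_{n-1}(F_0)\to\widetilde H_{n-1}(F)\to0.$$
By Proposition 1.1, $\widetilde H_n(F)$ is free, of rank $b$ say, and the characteristic polynomial $\chi$ of $T$ on it divides $\lambda^{\mathfrak p}-\sigma$. By Proposition 1.2, $K\subseteq\operatorname{im}\partial$. Hence
$$\mathfrak p-b=\operatorname{rank}(\operatorname{im}\partial)\ge m\ge1.\tag{$\ddagger$}$$
For odd $\mathfrak p$, the irreducible factors of $\lambda^{\mathfrak p}-\sigma$ over $\mathbb Q$ are $\lambda-\sigma$ and the cyclotomic polynomial $(\lambda^{\mathfrak p}-\sigma)/(\lambda-\sigma)$. So $b\in\{0,1,\mathfrak p-1\}$. For $\mathfrak p=2$, the same conclusion follows from $(\ddagger)$ alone.

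If $b=0$, then $\partial$ embeds $\mathbb Z^{\mathfrak p}$ in $\widetilde H_{n-1}(F_0)$. By (M), the critical point is not isolated. This is Case 0.

If $b=1$, then $T$ is an automorphism of $\mathbb Z$. This is Case 1.

Suppose that $b=\mathfrak p-1$, where we allow $\mathfrak p=2$. By $(\ddagger)$, $m=1$ and $\operatorname{im}\partial$ has rank one. Thus $(\operatorname{im}\partial)/K$ is a torsion subgroup of the free group $\widetilde H_{n-1}(F_0)/K$, and so it is zero. Hence $\widetilde H_{n-1}(F)\cong\widetilde H_{n-1}(F_0)/K$ is free. This proves the extra assertion for $\mathfrak p=2$. For odd $\mathfrak p$, the polynomial $\chi$ must be the cyclotomic factor, and we have Case 2.

The cases are distinguished by $b$, so they do not overlap.

Finally, $f+w^2$ has polar curve $\Gamma\times\{0\}$ and critical locus $\Sigma f\times\{0\}$. So $m$, $\tau$ and $\dim_{\mathbf 0}\Sigma f$ are unchanged by suspension. By the Sebastiani–Thom theorem for $f$ and for $f_0$, the homology groups in the statement are also unchanged, apart from the shift in degree. The monodromy becomes $-T$, so $\chi(\lambda)$ becomes $(-1)^b\chi(-\lambda)$. This exchanges a) and b). ∎

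## §3. Examples

All three cases occur; see [M2, Example 2.4]. The two examples below illustrate the propositions.

*Example 3.1.* Take $f=y^2-x^\tau$ with $z_0=x$ and $\tau\ge2$. Then $\Gamma=V(y)$ and $m=1$. The fiber $F$ is a double cover of the disk, with one branch point in each sector. The class $e$ is the arc that joins the two points of $F_0$ through one ramification point.

For $h_\theta$ we may take $(x,y)\mapsto(e^{i\theta/\tau}x,e^{i\theta/2}y)$. Then $h_{2\pi}^\tau(x,y)=(x,(-1)^\tau y)$, so $\sigma=(-1)^\tau$. When $\tau$ is an odd prime, this is Case 2b.

*Example 3.2.* Take $f=y^2-x^{\mathfrak p}-sx^c$ with $z_0=s$, where $\mathfrak p$ is prime and $2\le c\le\mathfrak p-2$. The critical locus is the $s$-axis, and $f_0$ has an isolated critical point, so $s$ is prepolar. We find
$$\Gamma=V(y,\ \mathfrak p x^{\mathfrak p-c}+cs),\qquad\tau=\mathfrak p,\qquad m=\mathfrak p-c\ge2.$$
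Case 2 is excluded because $m\ne1$. Case 0 is excluded because $f_0$ has Milnor number $\mathfrak p-1$. Hence $\widetilde H_2(F)\cong\mathbb Z$.

As a check, the substitution $s'=s+x^{\mathfrak p-c}$ turns $f$ into the suspension of $-s'x^c$. The Milnor fiber of $-s'x^c$ is an annulus, so $F\simeq S^2$.

## §4. Concluding Remarks

Primality was used only to obtain $\gcd(m,\tau)=1$ and to factor $\lambda^\tau-\sigma$. For any irreducible $\Gamma$ with $\gcd(m,\tau)=1$, the same argument shows that $\chi$ divides $\lambda^\tau-\sigma$ and that $b\le\tau-m$. It also shows that $\widetilde H_{n-1}(F)$ is free when $b=\tau-m$.

When $\gcd(m,\tau)>1$, several critical values share a sector, and the walls give no information about their motion inside it. Describing that motion is the purpose of the full carrousel. The prime case does not require it.

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps II*, Birkhäuser, 1988.

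[GLN] R. Giménez Conejero, Lê D. T. and J. J. Nuño-Ballesteros, *Thom condition and monodromy*, arXiv:2104.05385.

[La] K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology 20 (1981), 15–51.

[Lê1] Lê D. T., *Calcul du nombre de cycles évanouissants d'une hypersurface complexe*, Ann. Inst. Fourier 23 (1973), 261–270.

[Lê2] Lê D. T., *The geometry of the monodromy theorem*, in *C. P. Ramanujam, a Tribute*, Tata Institute, 1978, 157–173.

[Lê3] Lê D. T., *La monodromie n'a pas de points fixes*, J. Fac. Sci. Univ. Tokyo Sect. IA 22 (1975), 409–427.

[L-M] Lê D. T. and D. B. Massey, *Hypersurface singularities and Milnor equisingularity*, arXiv:math/0504380.

[L-P] Lê D. T. and B. Perron, *Sur la fibre de Milnor d'une singularité isolée en dimension complexe trois*, C. R. Acad. Sci. Paris Sér. A 289 (1979), 115–118.

[M1] D. B. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615, Springer, 1995.

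[M2] D. B. Massey, *Semi-simple carrousels and the monodromy*, Ann. Inst. Fourier 56 (2006), 85–100. Numbering as in arXiv:math/0410189.

[MPT] L. Maxim, L. Păunescu and M. Tibăr, *The vanishing cohomology of non-isolated hypersurface singularities*, arXiv:2007.07064.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton, 1968.

[Sa] K. Sakamoto, *The Seifert matrices of Milnor fiberings defined by holomorphic functions*, J. Math. Soc. Japan 26 (1974), 714–721.

[Si] D. Siersma, *Variation mappings on singularities with a 1-dimensional critical locus*, Topology 30 (1991), 445–469.

[T1] M. Tibăr, *Carrousel monodromy and Lefschetz number of singularities*, Enseign. Math. 39 (1993), 233–247.

[T2] M. Tibăr, *The vanishing neighbourhood of non-isolated singularities*, arXiv:math/0411572.
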